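\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform stability of DP multi-solitons]{Orbital stability of smooth Degasperis--Procesi multi-solitons, uniformly in the number of solitons}
\author{Claude}
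\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smooth $N$-solitons of the Degasperis--Procesi equation are orbitally stable in $L^2$, with a linear rate and with constants that depend only on the range of the speeds. The constants are independent of $N$, of the gaps between the speeds, and of the positions, so the solitons may overlap and collide. No sign condition is imposed, and the estimate holds for entropy solutions after wave breaking. It applies to trains with unordered or equal speeds, and it passes to the limit $N\to\infty$. The proof uses a Lyapunov functional built from the eigenvalues of the Lax operator. The main points are that this functional decreases across shocks and that its Hessian has a spectral gap independent of $N$.
\end{abstract}

\maketitle

\section{Introduction}

Solitary waves of the Korteweg--de Vries (KdV) equation survive collisions \cite{ZK}. Inverse scattering \cite{GGKM} explains this by producing exact $N$-soliton solutions, and their stability has been studied in two main ways. The energy method of Martel, Merle and Tsai \cite{MMT} treats solitons that are far apart and ordered by speed, so that they never meet. Integrable methods also cover collisions. They go back to Maddocks and Sachs \cite{MS} and were carried to low regularity by Killip and Visan \cite{KV}. For the cubic Schr\"odinger equation, Koch and Tataru \cite{KT} obtained stability uniformly as eigenvalues merge. In these results $N$ is fixed. They do not exclude that a perturbation grows a little with each soliton that passes through it.

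We exclude this for the Degasperis--Procesi (DP) equation
\[
m_t+2\kappa u_x+3mu_x+um_x=0,\qquad m=u-u_{xx},\quad \kappa>0 .
\]
The scaling $u\mapsto\lambda u(\lambda t,x)$ allows us to fix $\kappa=3/2$. The equation then reads
\begin{equation}\label{DP}
u_t+uu_x+P[u]_x=0,\qquad P[u]=(1-\partial_x^2)^{-1}\big(\tfrac32u^2+3u\big).
\end{equation}
Smooth solutions transport $w=1+u-u_{xx}$ by $w_t+uw_x+3u_xw=0$ and conserve
\[
S(u)=\frac12\int u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u\,dx,\qquad \tfrac18\|u\|_2^2\le S(u)\le\tfrac12\|u\|_2^2 .
\]
For each $c>2\kappa=3$ there is a smooth solitary wave $\phi_c(x-ct)$, unique up to translation \cite{LLW1}. Its orbital stability was studied in \cite{LLW2,LP}, and its linear asymptotic stability in \cite{DJL}. Our starting point is the theorem of Li, Liu and Wu \cite{LLW3}. They fix speeds $c_1^0<\dots<c_N^0$ and take $u_0\in H^s$, $s>3/2$, with $w_0>0$. If $u_0$ is $\alpha$-close in $L^2$ to a sum of the $\phi_{c_j^0}$ placed in this order at distances at least $L$, they show that the solution stays $A_0(\alpha+e^{-\gamma_0L/2})$-close to such sums. The constants depend on $N$ and on the speeds. Long-time asymptotics for Schwartz data are studied in \cite{ZWF}, and asymptotic stability for the Camassa--Holm equation in \cite{CLLW}.

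The $N$-solitons were found by Matsuno \cite{Mat}. We use the following description. Let $3<c_1<\dots<c_N$ and $\by\in\R^N$. Define $0<q_j<p_j<1$ by $p_j-q_j=\nu_j:=\sqrt{1-3/c_j}$ and $p_jq_j=1/c_j$. Put
\begin{gather*}
\theta_j(y)=e^{p_j(y-y_j)}+(-1)^{j-1}e^{q_j(y-y_j)},\qquad \Theta=(\theta_1,\dots,\theta_N)^T,\qquad \Omega=\int_{-\infty}^y\Theta\Theta^T,\\
\varphi(y,\zeta)=e^{\zeta y}-\Theta^T\Omega^{-1}\int_{-\infty}^y\Theta(y')e^{\zeta y'}dy',\qquad r(y)=(-1)^N\varphi(y,0).
\end{gather*}
The profile $U=U_{\bc,\by}$ is given by
\begin{equation}\label{profile}
x=y+\int_{-\infty}^y\Big(\frac1r-1\Big),\qquad w=r^3,\qquad U=(1-\partial_x^2)^{-1}(w-1).
\end{equation}
We show below that $r>0$, that $U_{\bc,\by+t\bc}$ solves \eqref{DP}, and that it splits into $N$ solitary waves as $t\to\pm\infty$. Let $\M_N$ be the set of all these profiles.

Every $u_0\in L^2\cap L^\infty$ generates a unique global entropy solution $u$ (Proposition \ref{wp}). If $u_0\in H^s$ with $s>3/2$, it agrees with the strong solution for as long as the latter exists.

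\begin{theorem}[Uniform orbital stability]\label{main}
Let $3<c_-<c_+$. There are $A_0,\alpha_0>0$, depending only on $c_\pm$, with the following property. Let $N\ge1$, $c_-\le c_1^0<\dots<c_N^0\le c_+$ and $\by^0\in\R^N$. Let $u_0\in L^2\cap L^\infty$ satisfy
\[
\alpha:=\|u_0-U_{\bc^0,\by^0}\|_2\le\alpha_0 .
\]
Then for every $t\ge0$ there are $\bc(t)$ and $\by(t)$ such that
\begin{equation}\label{est}
\|u(t)-U_{\bc(t),\by(t)}\|_2+\max_j|c_j(t)-c_j^0|\le A_0\alpha .
\end{equation}
For $t\ge1$ we also have $\|u(t)-U_{\bc(t),\by(t)}\|_\infty\le A_0\alpha^{1/2}$.
\end{theorem}

\begin{theorem}[Trains]\label{trains}
Let $c_1^0,\dots,c_N^0\in[c_-,c_+]$, $x_1^0<\dots<x_N^0$ and $R^0=\sum_j\phi_{c_j^0}(\cdot-x_j^0)$. Let $u_0\in L^2\cap L^\infty$ and $\alpha=\|u_0-R^0\|_2$.
\begin{itemize}
\item[(a)] There are $A_0,\alpha_0,\gamma_0>0$, depending only on $c_\pm$, such that, with $\mathsf e=\big(\sum_je^{-\gamma_0(x_{j+1}^0-x_j^0)}\big)^{1/2}$,
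\[
\alpha+\mathsf e\le\alpha_0\quad\Longrightarrow\quad\sup_{t\ge0}\dist_{L^2}(u(t),\M_N)\le A_0(\alpha+\mathsf e).
\]
The speeds may be in any order and may be repeated.
\item[(b)] Let $c_1^0<\dots<c_N^0$. There are $A_0,\alpha_0,L_0,\gamma_0>0$, depending on these speeds, such that if $\alpha\le\alpha_0$ and $x_{j+1}^0-x_j^0\ge L\ge L_0$ for all $j$, then for suitable $x_j(t)$
\[
\sup_{t\ge0}\Big\|u(t)-\sum_j\phi_{c_j^0}(\cdot-x_j(t))\Big\|_2\le A_0(\alpha+e^{-\gamma_0L/2}).
\]
\end{itemize}
\end{theorem}

Part (b) is the theorem of \cite{LLW3} without its regularity and sign hypotheses. In part (a) the solitons may collide, which is why $\M_N$ replaces the set of sums.

Since $N$ does not enter the constants, we may let it tend to infinity. Let $\mathcal G[c_-,c_+]$ be the set of locally uniform limits of profiles $U_{\bc,\by}$ with speeds in $[c_-,c_+]$ and arbitrary $N$. Its elements are soliton gases, which need not decay.

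\begin{coro}\label{gas}
Let $U^0\in\mathcal G[c_-,c_+]$ and $\e_0\in L^2\cap L^\infty$ with $\alpha=\|\e_0\|_2\le\alpha_0$. Then $U^0+\e_0$ generates a unique global entropy solution, which stays within $L^2(\R)$-distance $A_0\alpha$ of $\mathcal G[c_--A_0\alpha,c_++A_0\alpha]$.
\end{coro}

\begin{re}
The linear rate in \eqref{est} is optimal already at $t=0$. The dependence on $c_+$ cannot be removed, even for $N=1$ (Remark \ref{sharp}). We do not decide whether $A_0$ stays bounded as $c_-\downarrow3$. Nor do we claim that the constants in Theorem \ref{trains}(b) are independent of $N$.
\end{re}

The proof uses the functional $F=S-\sum_j\sigma(z_j)$, where the $z_j$ are eigenvalues of the Lax operator of \cite{DHH} and $\sigma$ is an explicit function. It is modelled on the trace formulas of Zakharov and Faddeev \cite{ZF}; related ideas underlie \cite{KV,KT}. There are three steps. First, an invariant cone gives bounds for the eigenfunctions that do not depend on $N$. This cone is a complex form of the total positivity used by Lundmark and Szmigielski \cite{LS}. Second, we write the Hessian of $F$ in terms of squared eigenfunctions and prove a uniform spectral gap. For one DP soliton, squared eigenfunctions appear in \cite{DJL}. Third, we show that $F$ acts on shocks as a strictly convex entropy. As in \cite{KM,LLW3}, cubic terms are controlled by an $L^2$--$L^\infty$ inequality, which here comes from the entropy condition.

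Section 2 contains the estimates for entropy solutions and for $N$-solitons. Section 3 deduces the theorems from six lemmas, which are proved in Section 4.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, $\|f\|_{\rm ul}=\sup_k\int e^{-|x-k|/2}|f|\,dx$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Let
\[
z(\zeta)=\zeta-\zeta^3,\qquad \zeta_*=1/\sqrt3,\qquad z_*=z(\zeta_*).
\]
The roots of $z(\zeta)=z$ are $\zeta_1,\zeta_2,\zeta_3$, ordered by increasing real part. Two roots have the same real part only if $z$ is real and $|z|\ge z_*$. The root $\zeta_3$ is strictly the rightmost unless $z\in[z_*,\infty)$.

We have $z(p_j)=z(q_j)=z_j:=c_j^{-1}\sqrt{1+1/c_j}$, and $c_j\mapsto z_j$ is a decreasing diffeomorphism from $(3,\infty)$ onto $(0,z_*)$. Hence $q_N<\dots<q_1<\zeta_*<p_1<\dots<p_N$. Let $I_0$ be the image of $[c_-,c_+]$. Fix compact intervals $I_0\Subset I_1\Subset I\Subset J\Subset(0,z_*)$. Let $\D$ be the closed disc with diameter $J$, and $\Gamma=\partial\D$. Let $\M$ be the set of $U\in\M_N$ with all $z_j\in I$. Unless stated otherwise, the positive constants $C$ and $\gamma$ are \emph{uniform}: they do not depend on $N$ or on $U\in\M$.

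\section{Well-posedness and \emph{a priori} estimates}

\subsection{Well-posedness}
An \emph{entropy solution} is a function $u\in C([0,\infty);L^1_{\rm loc})$, bounded on each strip $[0,T]\times\R$, such that
\[
\mu_\eta:=\eta(u)_t+q_\eta(u)_x+\eta'(u)P[u]_x\le0,\qquad q_\eta'(\lambda)=\lambda\eta'(\lambda),
\]
for every convex $\eta\in C^2$. For a solution of bounded variation we put
\[
\mathcal S_t[f]=\frac12\sum_x\int_{u_+}^{u_-}(u_--\lambda)(\lambda-u_+)f(x,\lambda)\,d\lambda .
\]
The sum runs over the shocks at time $t$, with left and right values $u_->u_+$. The following proposition adapts Coclite and Karlsen \cite{CK} to $\kappa>0$.

\begin{prop}\label{wp}
Two entropy solutions bounded by $K$ on $[0,T]\times\R$ satisfy, for $t\le T$ and $k\in\R$,
\begin{equation}\label{kru}
\int e^{-|x-k|/2}|u-\tilde u|(t)\,dx\le C_{K,T}\int e^{-|x-k|/2}|u_0-\tilde u_0|\,dx .
\end{equation}
Each $u_0\in L^2\cap L^\infty$ generates an entropy solution, with $\|u(t)\|_2\le2\|u_0\|_2$ and $\|u(t)\|_\infty\le\|u_0\|_\infty+Ct(\|u_0\|_2+\|u_0\|_2^2)$. If $u_0\in L^1\cap BV$, then $u$ is locally bounded in $BV$ and locally Lipschitz in $L^1$ as a function of $t$. In this case, for all $\eta\in C^2$ and bounded continuous $f$,
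\begin{equation}\label{shock}
\int_0^T\!\!\int f\,d\mu_\eta=-\int_0^T\mathcal S_t[f\eta'']\,dt,\qquad \frac d{dt}S(u)=-\mathcal S_t[1].
\end{equation}
\end{prop}

\begin{proof}
We use Kruzhkov's theory for the Burgers equation with a source \cite{Kr,Daf}. It gives
\[
|u-\tilde u|_t+\tfrac12\big((u+\tilde u)|u-\tilde u|\big)_x\le|P[u]_x-P[\tilde u]_x|.
\]
Convolution with $e^{-|x|}$ is bounded on $L^1(e^{-|x-k|/2}dx)$, so \eqref{kru} follows.

Let $u_0\in L^1\cap BV$. Map $\bar u$ to the solution of the Burgers equation with source $-P[\bar u]_x$. On a ball of $L^\infty$ this is a contraction in $C([0,T];L^1)$, with $T$ depending only on $\|u_0\|_\infty$. Since $P_{xx}=P-\frac32u^2-3u\in L^1$, the $BV$ bound propagates. The first identity in \eqref{shock} follows from the $BV$ chain rule and the Rankine--Hugoniot condition. The second follows from $S=\frac12\int u^2-\frac32\int u(4-\partial_x^2)^{-1}u$, because the last integral, with its factor $\frac32$, has time derivative $-\int uP_x$. Thus $S$ is nonincreasing. This bounds $\|u\|_2$, then $\|P_x\|_\infty$, then $\|u\|_\infty$, so the solution is global. General data are obtained by approximation, using \eqref{kru}.
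\end{proof}

\subsection{\emph{A priori} estimates}

\begin{prop}\label{apriori}
Let $u_0\in L^2\cap L^\infty$ and $K\ge1$.
\begin{itemize}
\item[(a)] Let $V\in C^1([0,1];L^2)$ with $\|V(t)\|_{W^{1,\infty}}\le K$, and put $f=V_t+VV_x+P[V]_x$. If $\omega=\|u_0-V(0)\|_2+\sup_t\|f\|_2$ is small in terms of $K$, then $\|u(t)-V(t)\|_2\le C_K\omega$ on $[0,1]$.
\item[(b)] Suppose $|P[u]_x|\le K$ on $[t-1,t]\times\R$. If $V$ is $K$-Lipschitz and $\|u(t)-V\|_2\le1$, then $\|u(t)-V\|_\infty\le C_K\|u(t)-V\|_2^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) This is the relative entropy method \cite{Daf}. By approximation we may take $u_0\in L^1\cap BV$. For $\e=u-V$ the entropy inequality gives
\[
\frac12\frac d{dt}\|\e\|_2^2\le-\frac12\int V_x\e^2-\int\e\big(P[u]_x-P[V]_x+f\big)\le C_K\|\e\|_2\big(\|\e\|_2+\|\e\|_2^2+\|f\|_2\big).
\]
Gronwall's lemma concludes.

(b) Let $0<s\le1$, and let $\bar u$ solve the homogeneous Burgers equation with data $u(t-s)$. The functions $\bar u(s',x\mp Ks'^2/2)\pm Ks'$ solve the Burgers equation with source $\pm K$. By the comparison principle,
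\[
u(t,x+Ks^2)\le\bar u(s,x+Ks^2/2)+Ks\le u(t,x)+2Ks .
\]
So $\e=u(t)-V$ satisfies $\e(x+h)-\e(x)\le3K\sqrt h$ for $0<h\le1$. Averaging over intervals of length $\ell\le1$ on either side of $x$ gives $|\e(x)|\le\ell^{-1/2}\|\e\|_2+3K\sqrt\ell$. Take $\ell=\|\e\|_2$.
\end{proof}

\subsection{The $N$-solitons and their eigenfunctions}
Continue $\varphi$ meromorphically in $\zeta$, and set
\[
\psi(x,\zeta)=\frac{\varphi(y,\zeta)}{r}\prod_j\frac{\zeta+q_j}{\zeta-q_j},\qquad
\mathsf t(\zeta)=\prod_j\frac{(\zeta-p_j)(\zeta+q_j)}{(\zeta+p_j)(\zeta-q_j)} .
\]
Let $G(x)=\frac12\int_{-\infty}^xe^{-|s|}ds$. The construction below is the binary Darboux transformation for the Kaup--Kupershmidt operator, to which DP is linked by a reciprocal transformation \cite{HW}. Step 2 is the usual uniqueness argument for Baker--Akhiezer functions.

\begin{prop}\label{sol}
We have $r>0$, and $U_{\bc,\by+t\bc}$ solves \eqref{DP}. For $N=1$ it is a translate of $\phi_{c_1}$. The map $(\bc,\by)\mapsto U_{\bc,\by}$ is a smooth immersion into $L^1\cap L^\infty$. The function $\psi$ solves
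\begin{equation}\label{lax}
\psi_x-\psi_{xxx}=zw\psi,\qquad z=z(\zeta).
\end{equation}
The function $re^{-\zeta y}\psi$ is rational in $\zeta$, equals $1$ at $\zeta=\infty$, and has poles only at the $q_j$ and $-p_j$. It tends exponentially fast to $1$ as $x\to-\infty$, and to $\mathsf t(\zeta)$ as $x\to+\infty$. For $\zeta=0,\pm1$ we have $\psi=e^{\zeta x}$. For $0<\zeta<q_N$ we have $\psi=zG*(w\psi)$ and $0<\psi_x<\psi$.
\end{prop}

\begin{proof}
\emph{Step 1: structure of $\varphi$.} The map $f\mapsto\tilde f=f-\Theta^T\Omega^{-1}\int_{-\infty}^y\Theta f$ does not change when a $\theta_j$ is multiplied by a constant. For a single function $\theta$, differentiation shows that
\[
\int^y\tilde f\tilde g=\int^yfg-\Big(\int^y\theta f\Big)\Big(\int^y\theta g\Big)\Big/\int^y\theta^2 .
\]
By Schur's complement formula, the map is therefore a composition of $N$ one-step maps, taken in any order. Each uses the image of one $\theta_j$ under the preceding ones. The one-step map with $\theta=e^{\lambda y}$ multiplies $e^{\zeta y}$ by $(\zeta-\lambda)/(\zeta+\lambda)$.

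Put $\tau_j=(1+e^{-\nu_j(y-y_j)})^{-1}$. As a function of $s$, $\theta_j(y+s)$ is proportional to $\tau_je^{p_js}+(-1)^{j-1}(1-\tau_j)e^{q_js}$. These functions are linearly independent for every $\tau\in[0,1]^N$. Hence $\rho=e^{-\zeta y}\varphi$ is a smooth function of $\bc$ and of $\tau$ in the \emph{closed} cube. It is rational in $\zeta$, with at most simple poles at the $-p_j$ and $-q_j$. At a vertex of the cube,
\begin{equation}\label{vertex}
\rho=\prod_j\frac{\zeta-\lambda_j}{\zeta+\lambda_j},\qquad \lambda_j=q_j\ \text{ if }\tau_j=0,\qquad\lambda_j=p_j\ \text{ if }\tau_j=1 .
\end{equation}
This gives the rationality and the limits in the statement.

\emph{Step 2: the differential equation.} Write $\theta_j=A_je^{p_jy}+B_je^{q_jy}$. Consider the meromorphic functions $f(\zeta)$ whose only poles are simple ones at the $-p_j$ and $-q_j$, with residues proportional to $(A_j,B_j)$, and which satisfy
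\begin{equation}\label{glue}
A_jf(p_j)+B_jf(q_j)=0\qquad(1\le j\le N).
\end{equation}
This space contains $\varphi$ and its $y$-derivatives, and it is invariant under multiplication by $z(\zeta)$. If $f$ belongs to it and $e^{-\zeta y}f$ is rational and vanishes at infinity, then $f=v^T\int^y\Theta e^{\zeta y'}dy'$ for some vector $v$. Then \eqref{glue} gives $\Omega v=0$, so $f=0$.

Expand $\rho=1+\rho_1/\zeta+\rho_2/\zeta^2+\cdots$, where $\rho_1=-\Theta^T\Omega^{-1}\Theta$ and $\rho_2=\Theta^T\Omega^{-1}\Theta_y$. Then $\partial_y\rho_1=\rho_1^2-2\rho_2$. With $V=-1-3\partial_y\rho_1$, it follows that the left side of
\[
\varphi_{yyy}+V\varphi_y+\tfrac12V_y\varphi+z\varphi=0
\]
is $e^{\zeta y}O(1/\zeta)$. So this equation holds. At $\zeta=0$ it integrates to $2rr_{yy}-r_y^2+Vr^2=-1$. If $r>0$, then $\partial_x=r\partial_y$ and
\[
(\partial_x^2-1)(\varphi/r)=r\varphi_{yy}-r_y\varphi_y+(r_{yy}+Vr)\varphi .
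\]
The $y$-derivative of the right side is $-zr\varphi$. This is \eqref{lax}. For $\zeta=0,\pm1$ we have $z=0$, and the asymptotics force $\psi=e^{\zeta x}$.

\emph{Step 3: positivity.} We use induction on $N$, starting from $r=1$. Assume $r>0$. For $0<\zeta<1$, the function $\psi-zG*(w\psi)$ is $O(e^{\zeta x})$ and is annihilated by $\partial_x-\partial_x^3$, so it vanishes. Since $0<G'\le G$, with strict inequality on $(0,\infty)$, $\psi\ge0$ implies $0<\psi_x<\psi$. For $\zeta\in[0,q_N)\cup(p_N,1]$, the function $e^{-\zeta y}\psi$ has positive limits at $\pm\infty$ and is continuous in $\zeta$, uniformly in $y$. It is positive for $\zeta=0$ and $\zeta=1$, hence for all these $\zeta$.

Now add a faster soliton. The image of $\theta_{N+1}$ is $rf$, where $f$ is a positive combination of $\psi(\cdot,p_{N+1})$ and $\psi(\cdot,q_{N+1})$. Thus $0<f_x<f$. With $z=z_{N+1}$, \eqref{lax} gives $z\int_{-\infty}^xwf=f-f_{xx}$ and $2z\int_{-\infty}^xwf^2=f^2+f_x^2-2ff_{xx}$. The next one-step map therefore multiplies $r$ by
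\[
\frac{f\int^xwf}{\int^xwf^2}-1=\frac{f^2-f_x^2}{2z\int^xwf^2}>0 .
\]

\emph{Step 4: time evolution.} Multiply each exponential $e^{\lambda y}$ in $\Theta$ by $e^{t/\lambda}$. Up to factors, this replaces $\by$ by $\by+t\bc$. Let $\zeta>0$, $g=e^{\zeta y+t/\zeta}$ and $\omega=\int^y\Theta g$. Then $\Omega_t=\Theta_t\Theta_t^T$ and $\omega_t=\Theta_tg_t$. Hence $\tilde g=e^{t/\zeta}\varphi$ satisfies
\[
\tilde g_t=\varphi(y,0)\,\Xi,\qquad \Xi:=g_t-\Theta_t^T\Omega^{-1}\omega,\qquad \Xi_y=\varphi(y,0)\,\tilde g .
\]
So $\tilde g_t=r\int_{-\infty}^yr\tilde g\,dy$. By \eqref{lax} this means
\[
z\,r^{-1}(r\psi)_t+(1-\zeta^2)\psi=(1-\partial_x^2)\psi,
\]
with the time derivative taken at fixed $y$. Expand $\psi=1+\zeta\psi_1+\cdots$. Then \eqref{lax} gives $\partial_x\psi_1=1+U$, and the last identity gives $r_t=-rU_x$. By \eqref{profile}, $x_t=U$. Thus $w=r^3$ satisfies the DP equation. For $N=1$ we obtain a nontrivial solitary wave of speed $c_1$, hence a translate of $\phi_{c_1}$.

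\emph{Step 5: immersion.} Smoothness follows from Step 1. Suppose a variation of $(\bc,\by)$ gives $\dot U=0$. For $\zeta>1$, $\psi$ is determined by $w$ through a Volterra equation. Hence $\dot\psi=0$ for all $\zeta$. So $\dot{\mathsf t}=0$, which gives $\dot\bc=0$ and then $\dot\varphi=0$. Finally \eqref{glue} gives $\dot\by=0$.
\end{proof}

\subsection{Bounds independent of $N$}
Let $\psi$ solve \eqref{lax}, and let $\chi$ solve it with $-z$ in place of $z$. Then $Y=(\psi,\psi',\psi''-\psi/2)^T$ and $X=(\chi''-\chi/2,-\chi',\chi)$ satisfy
\begin{equation}\label{system}
Y'=MY,\qquad X'=-XM,\qquad M=\begin{pmatrix}0&1&0\\ \frac12&0&1\\-zw&\frac12&0\end{pmatrix}.
\end{equation}
Let $T(x,x')$ be the propagator. Write $Y(x,\zeta)$ and $X(x,\zeta)$ for the vectors built from $\psi(x,\zeta)$ and $\chi=\psi(x,-\zeta)$. The products $XY$ are constant in $x$. Evaluating them at infinity gives $X(x,\zeta_i)Y(x,\zeta_k)=(3\zeta_i^2-1)\delta_{ik}$. So for simple roots the matrices
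\[
\Pi_\zeta(x)=Y(x,\zeta)X(x,\zeta)/(3\zeta^2-1)
\]
are projections with $\sum_i\Pi_{\zeta_i}=1$. Let $\Sigma=\{\pm\zeta_2(z),\pm\zeta_3(z):z\in I\}\subset(-1,1)$.

\begin{prop}\label{unif}
Let $U\in\M$.
\begin{itemize}
\item[(a)] $C^{-1}\le w\le C$. In particular $\|U\|_{W^{2,\infty}}\le C$.
\item[(b)] $|Y(x,\zeta)||X(x,\zeta)|\le C$ for $\zeta$ in any fixed compact subset of $\C\setminus\Sigma$.
\item[(c)] For $z$ in any fixed compact subset of $\C\setminus(I\cup[z_*,\infty))$, the projection $\Pi=\Pi_{\zeta_3}$ satisfies
\begin{equation}\label{dom}
|\Pi(x)|\le C,\qquad|T(x,x')(1-\Pi(x'))|\,|T(x',x)\Pi(x)|\le Ce^{-\gamma(x-x')}\quad(x\ge x').
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: local estimates.} Fix $\zeta>0$ below $\min_I\zeta_2$. Proposition \ref{sol} gives
\[
e\,\psi(x)\ge\psi(x+1)\ge\tfrac12z(\zeta)\,\psi(x)\int_x^{x+1}w .
\]
So $\int_x^{x+1}w\le C$. For bounded $z$, the norm of a solution of \eqref{system} therefore changes by a bounded factor on unit intervals. We claim that all solutions satisfy
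\begin{equation}\label{obs}
|X(x)||Y(x)|\le C\max_{[x,x+1]}|\psi\chi|,\qquad |X(x)||Y(x)|\le C\max_{[x,x+1]}\sum_i|X_iY_i| .
\end{equation}
On a subinterval $J'$, the $C^2$ norm of $\psi$ is at most $C_{|J'|}(\|\psi\|_{L^\infty(J')}+\|\psi'''-\psi'\|_{L^1(J')})$. Hence $|Y(x)|\le C_{|J'|}\max_{J'}|\psi|$, and likewise for $X$. Suppose \eqref{obs} fails along a sequence normalized by $|X(x)|=|Y(x)|=1$. After translation, a subsequence converges in $C^1$, and the second derivatives converge boundedly almost everywhere. The limits $\psi,\chi$ vanish on no interval, so $\psi\chi\ne0$ on some interval. This proves the first inequality. If the second fails, then on that interval $\psi''=\psi/2$, $\chi''=\chi/2$ and $\psi'\chi'=0$, which is impossible.

\emph{Step 2: an invariant cone.} Let $\im z=-\beta<0$; the other half-plane follows by conjugation. For $i<k$ put $h_{ik}=\im(\bar Y_iY_k)$ and $h_{ki}=\im(-z\bar Y_kY_i)$. From \eqref{system},
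\begin{equation}\label{cone}
\begin{aligned}
h_{12}'&=h_{13}, & h_{21}'&=h_{31}+\beta(\tfrac12|Y_1|^2+|Y_2|^2),\\
h_{13}'&=h_{23}+\tfrac12h_{12}+\beta w|Y_1|^2,\quad & h_{31}'&=h_{32}+\tfrac12h_{21},\\
h_{23}'&=wh_{21}+\tfrac12h_{13}, & h_{32}'&=|z|^2wh_{12}+\tfrac12h_{31}+\beta(\tfrac12|Y_2|^2+|Y_3|^2).
\end{aligned}
\end{equation}
All coefficients are nonnegative, so $\mathcal C=\{Y:\text{all }h_{ik}\ge0\}$ is forward invariant. It contains the coordinate vectors $e_i$. It also contains $Y(x,\zeta_3)$, which is a limit of multiples of $T(x,x')e_3$ as $x'\to-\infty$. The reversed vector $X^\flat=(X_3,X_2,X_1)^T$ solves $(X^\flat)'=-MX^\flat$. In the same way, $X^\flat(x,\zeta_3)\in\mathcal C$.

Let $\vartheta=\arg(-z)\in(0,\pi)$. Then $Y\in\mathcal C$ means that the nonzero products $\bar Y_iY_k$, $i<k$, have argument in $[0,\vartheta]$. Since $2\vartheta<2\pi$, the arguments of the nonzero $Y_i$ can be chosen nondecreasing in $i$, with total variation at most $\vartheta$. If $X^\flat\in\mathcal C$, those of the $X_i$ can be chosen nonincreasing, with the same bound. The three numbers $X_iY_i$ thus lie in a sector of opening $\vartheta$, and
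\begin{equation}\label{pair}
|XY|\ge\cos(\vartheta/2)\sum_i|X_iY_i|\ge\frac{\beta}{2|z|}\sum_i|X_iY_i| .
\end{equation}
Combine \eqref{obs} and \eqref{pair} with $X=X(\cdot,\zeta_3)$. Take first $Y=Y(\cdot,\zeta_3)$ and then $Y=T(\cdot,x')e_i$. For bounded $z$ and $x\ge x'$ we get
\begin{equation}\label{beta}
|\Pi(x)|\le C\beta^{-1},\qquad |X(x,\zeta_3)||T(x,x')|\le C\beta^{-1}|X(x',\zeta_3)| .
\end{equation}
It follows that $|T(x,x')||T(x',x)\Pi(x)|\le C\beta^{-2}$.

\emph{Step 3: analytic continuation.} We have $|\Pi_{-\zeta}|=|\Pi_\zeta|$ and $\zeta_1(z)=-\zeta_3(-z)$. So the first bound in \eqref{beta} holds for $\Pi_{\zeta_1}$, and by subtraction for $\Pi_{\zeta_2}$. The matrix $Y(x,\zeta)X(x,\zeta)$ is holomorphic off $\Sigma$, so the logarithm of its norm is subharmonic there. Since $\log|\im z(\zeta)|$ is locally integrable, the mean value inequality gives (b).

The functions $\psi(x,\zeta)\psi(x,-\zeta)$ and $\zeta^{-4}Y_3(x,\zeta)X_1(x,\zeta)$ are rational in $\zeta$ and have no poles in $|\zeta|\ge2$. At infinity they equal $r^{-2}$ and $r^2$. The maximum principle and (b) give (a).

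The tensor product of the two factors in \eqref{dom} is holomorphic in $z$ on the connected set $\C\setminus(I\cup[z_*,\infty))$. It is $O(\beta^{-3})$, so by subharmonicity it is locally bounded, uniformly in $x\ge x'$ and in $U$. At $z=0$ the matrix $M$ is constant, with eigenvalues $0,\pm1$. Exponential dichotomies persist under $L^\infty$-small perturbations, with constants that depend only on the original ones \cite[Lecture 4]{Cop}. By (a), the tensor product is therefore $O(e^{-(x-x')/2})$ on a fixed disc around $z=0$. The two-constants theorem gives (c).
\end{proof}

\subsection{Positivity of the quadratic form}
For $\nu\in\C$ let $\zeta$ and $-\zeta'$ be the roots of $\lambda^2-\nu\lambda-(1-\nu^2)/3=0$. Then $\zeta-\zeta'=\nu$ and $z(\zeta)=z(\zeta')=:z$, and
\begin{equation}\label{alg}
27z^2=(4-\nu^2)(1-\nu^2)^2,\qquad(3\zeta^2-1)(3\zeta'^2-1)=-\nu^2(3-\nu^2).
\end{equation}
Define the squared eigenfunction
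\[
\Phi(x,\nu)=\psi(x,\zeta)\psi(x,-\zeta').
\]
It is symmetric in the two roots. So $r^2e^{-\nu y}\Phi$ is a real rational function of $\nu$, equal to $1$ at infinity. Its poles are real and satisfy $z^2\in\{z_1^2,\dots,z_N^2\}$. For real $\xi$ we choose $\zeta=\overline{\zeta'}=\frac12\big(\sqrt{(4+\xi^2)/3}+i\xi\big)$ when $\nu=i\xi$. Then
\begin{equation}\label{asym}
\Phi(x,i\xi)=b_\pm(\xi)e^{i\xi x}+O(e^{-\gamma|x|})\quad(x\to\pm\infty),\qquad b_\pm(\xi)b_\pm(-\xi)=|b_\pm(\xi)|^2=1,
\end{equation}
with a non-uniform error. Set
\begin{equation}\label{Q}
Q[\e]=\frac1{2\pi}\int_\R\Big|\int_\R\e(x)(1-\partial_x^2)\Phi(x,i\xi)\,dx\Big|^2\frac{d\xi}{(1+\xi^2)(4+\xi^2)} .
\end{equation}
Let $\mathcal T_U$ be the $2N$-dimensional tangent space of $\M_N$ at $U$.

\begin{prop}\label{pos}
For $U\in\M$ we have $Q[\e]\le C\|\e\|_2^2$. The form $Q$ vanishes on $\mathcal T_U$, and $Q[\e]\ge\gamma\|\e\|_2^2$ for $\e\perp\mathcal T_U$.
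\end{prop}

\begin{proof}
Let $\E g=\int g(\xi)\Phi(\cdot,i\xi)\,d\xi$. Steps 1--3 show that $\|\E g\|_{H^2}$ is uniformly comparable to $\|\langle\xi\rangle^2g\|_2$.

\emph{Step 1: upper bound.} We claim that
\begin{equation}\label{bessel}
\|\E g\|_{H^k}\le C\|\langle\xi\rangle^kg\|_2,\qquad 0\le k\le3 .
\end{equation}
Let $E_kg=\partial_x^k\E(\langle\xi\rangle^{-k}g)$. This is a finite sum of Fourier multipliers in $y$ with bounded coefficients, so it is bounded on $L^2$. The kernel of $E_kE_k^*$ is
\[
\int_\R\frac{\partial_x^k\Phi(x,-i\xi)\,\partial_{x'}^k\Phi(x',i\xi)}{(1+\xi^2)^k}\,d\xi .
\]
The integrand is $e^{-i\xi(y-y')}$ times a rational function with limit $(r(y)r(y'))^{k-2}$. The limit contributes $2\pi r^{2k-5}\delta(x-x')$. For $x>x'$ the rest is a sum of residues in $\rea\nu>0$. We write it as an integral over the circle with diameter $[\nu_-/2,3]$, where $\nu_-=\min_I(\zeta_3-\zeta_2)$.

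On this circle the roots are simple and $\pm z\notin I$. Since $\rea\zeta>\rea\zeta'$, either $\zeta$ is strictly the rightmost root or $\zeta'$ is strictly the leftmost. Replacing $(\zeta,\zeta')$ by $(-\zeta',-\zeta)$ if necessary, we may assume the former. Proposition \ref{unif} then gives
\[
|\partial_x^k\Phi(x,-\nu)\,\partial_{x'}^k\Phi(x',\nu)|\le C|T(x,x')\Pi_{\zeta'}(x')|\,|T(x',x)\Pi_\zeta(x)|\le Ce^{-\gamma(x-x')} .
\]
Schur's test proves \eqref{bessel}.

\emph{Step 2: lower bound away from $\xi=0$.} Write $\Phi=\psi\chi$ and $W=\psi'\chi-\psi\chi'$. Let $\mathcal B=\partial_x(1-\partial_x^2)(4-\partial_x^2)$ and $\mathcal D=3w\partial_x+w_x$. Since $XY$ is constant, so is $\Phi''-\Phi-3\psi'\chi'$. Differentiation gives $(\partial_x^3-4\partial_x)(\psi'\chi')=z\mathcal DW$. Thus we obtain the first of the identities
\[
\mathcal B\Phi=3z\,\mathcal DW,\qquad(\partial_x-\partial_x^3)W=-z\,\mathcal D^*\Phi ,
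\]
and the second is checked directly. Let $\mathcal Wg=\int gW\,d\xi$. For $g,h\in C_c^\infty$ the functions $\E g$ and $\mathcal Wg$ are Schwartz, and $\Lambda(h,g)=\int(\mathcal B\E h)(\E g)\,dx$ is antisymmetric. So is
\[
\Lambda(h,z^2g)=-3\int\mathcal W(zh)\,(\partial_x-\partial_x^3)\mathcal W(zg)\,dx .
\]
Hence $\Lambda(h,z^2g)=\Lambda(z^2h,g)$. As $z$ is even and strictly increasing in $|\xi|$, the distribution kernel of $\Lambda$ is supported in $\{\xi=\pm\xi'\}$.

Let $b(\xi)=i\xi(1+\xi^2)(4+\xi^2)$. By \eqref{asym}, the same kernel is $2\pi b(\xi)\delta(\xi+\xi')$ plus a continuous function, since the principal values from the two half-lines cancel at $\xi+\xi'=0$. The continuous part must vanish. Therefore
\[
\int(\mathcal B\E h)\,\overline{\E g}\,dx=2\pi\int b\,h\,\bar g\,d\xi .
\]
The left side is at most $C\|\E h\|_{H^3}\|\E g\|_{H^2}$. Taking $h=\bar b\langle\xi\rangle^{-6}g$ and using \eqref{bessel}, we get
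\begin{equation}\label{high}
\|\xi\langle\xi\rangle g\|_2\le C\|\E g\|_{H^2}.
\end{equation}

\emph{Step 3: lower bound near $\xi=0$.} By Proposition \ref{unif}(b), the matrices $Z(\zeta)=Y(x,\zeta)X(x,\zeta)$ form a normal family near $\zeta_*$, as $x$, $N$ and $U$ vary. They satisfy $\tr Z=3\zeta^2-1$ and $Z(\zeta)Z(\zeta')=0$, where $\zeta'$ is the other nearby root. If a limit vanished at $\zeta_*$, its derivative there would have square zero and trace $6\zeta_*$, which is impossible. So $|Z(\zeta_*)|\ge\gamma$. By \eqref{obs}, for each $n\in\mathbb Z$ there is $x_n\in[n,n+1]$ with $|\Phi(x_n,0)|\ge\gamma$.

Put $\Phi_n(\xi)=\Phi(x_n,i\xi)$. The functions $d_n=\Phi_n(\xi)\Phi_n(-\xi)$ and $\Phi_{n+1}(\xi)\Phi_n(-\xi)$ are holomorphic and uniformly bounded on a fixed disc $|\xi|\le\varrho$, again by Proposition \ref{unif}(b). Shrinking $\varrho$, we have $\rea d_n\ge\gamma$ there. Let $f_n=\Phi_n/\sqrt{d_n}$, which has modulus one for real $\xi$. Both $f_n/\Phi_n$ and $f_{n+1}/\Phi_n$ are holomorphic and uniformly bounded on the disc. For real $\xi,\xi'$ we can therefore write
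\[
\frac{f_{n+1}(\xi)\overline{f_{n+1}(\xi')}-f_n(\xi)\overline{f_n(\xi')}}{i(\xi-\xi')}=k_n(\xi,\xi')\,\Phi_n(\xi)\overline{\Phi_n(\xi')} .
\]
The numerator vanishes on the diagonal. So $k_n$ is holomorphic and uniformly bounded for $|\xi|,|\xi'|\le\varrho/2$.

Let $g$ be supported in $|\xi|\le\xi_0\le\varrho/4$. Integrate the identity against $g(\xi)\overline{g(\xi')}$ and sum over $n$. The left side telescopes, and by \eqref{asym} its sum is $2\pi\|g\|_2^2$. On the right, expand $k_n$ in a power series and use the Cauchy--Schwarz inequality in $n$. This gives
\[
\|g\|_2\le C\sum_{l\ge0}\Big(\frac2\varrho\Big)^l\Big(\sum_n|\E(\xi^lg)(x_n)|^2\Big)^{1/2}
\le C\sum_{l\ge0}\Big(\frac2\varrho\Big)^l\|\E(\xi^lg)\|_{H^1}\le C\|\E g\|_{H^1}+C\xi_0\|g\|_2 ,
\]
by \eqref{bessel}. Fix $\xi_0$ so small that the last term can be absorbed.

For general $g$, \eqref{high} controls the part $g_1$ supported in $|\xi|>\xi_0$. Then \eqref{bessel} gives $\|\E(g-g_1)\|_{H^2}\le C\|\E g\|_{H^2}$. Hence $\|\langle\xi\rangle^2g\|_2\le C\|\E g\|_{H^2}$.

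\emph{Step 4: the null space.} The operator $Eg=(1-\partial_x^2)\E(\langle\xi\rangle^{-2}g)$ is uniformly bounded above and below on $L^2$, and
\[
Q[\e]=\frac1{2\pi}\int\frac{1+\xi^2}{4+\xi^2}|E^*\e|^2d\xi .
\]
It remains to show that $\ker E^*$ is the complexification of $\mathcal T_U$.

For a variation within $\M_N$, we have $(X(x,\zeta')\dot Y(x,\zeta))'=-z\dot w\,\Phi(x,i\xi)$. As $x\to\pm\infty$, $\dot Y$ is asymptotic to a multiple of the free solution $e^{\zeta x}$, and $X$ to a multiple of the free adjoint solution $e^{-\zeta'x}$. These have zero product when $\xi\ne0$. So $\int\dot w\,\Phi\,dx=0$, and $\mathcal T_U\subset\ker E^*$.

In the variable $y$, the kernel of $E$ is
\[
e^{i\xi y}\Big(\mathbf 1_{y<0}+\frac{\mathsf t(\zeta)}{\mathsf t(\bar\zeta)}\mathbf 1_{y>0}\Big)+O(e^{-\gamma|y|}\langle\xi\rangle^{-1}).
\]
The error is Hilbert--Schmidt. By the index theorem for Wiener--Hopf operators \cite{GK}, $E$ is Fredholm, and its index is, up to sign, the winding number of the symbol $\mathsf t(\zeta)/\mathsf t(\bar\zeta)$. As $\xi$ runs over $\R$, $\zeta$ runs over a branch of a hyperbola through $\zeta_*$. To the right of this branch $\mathsf t$ has $N$ zeros and no poles. So the winding number is $\pm2N$. Since $E$ is injective, $\dim\ker E^*=2N$.
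\end{proof}

\section{The Lyapunov functional and solutions near $N$-solitons}

We first write the Lax equation in a form that contains no derivatives of $u$. Put $s=z(1+u)$. For smooth $u$, the vector $(\psi,\ \psi'-s\psi,\ \psi''+s\psi'-(s_x+\frac12s^2)\psi)^T$ turns \eqref{lax} into
\begin{equation}\label{rough}
Y'=A(z+zu)Y,\qquad A(s)=\begin{pmatrix}s&1&0\\-\frac32s^2&-2s&1\\-s^3&1-\frac32s^2&s\end{pmatrix}.
\end{equation}
For $u=U\in\M$ and $z\in\D$, the change of variables from \eqref{system} and its inverse are uniformly bounded. We use the same letters in both gauges.

Let $u\in L^1\cap L^\infty$ and $z\in\D$. Let $Y_0,X_0$ be right and left eigenvectors of $A(z)$ for $\zeta_3$, with $X_0Y_0=1$. Volterra equations define the Jost solution $Y\sim e^{\zeta_3x}Y_0$ at $-\infty$ and the adjoint Jost solution $X\sim e^{-\zeta_3x}X_0$ at $+\infty$. The Evans function $a(z;u)=XY$ is holomorphic in $z$ and in $A(z+zu)-A(z)\in L^1$. Its variation is
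\begin{equation}\label{var}
\dot a=\int X\dot AY\,dx .
\end{equation}
The matrix $YX$ is bounded and tends to $aY_0X_0$ at both ends of $\R$. For $U\in\M$, $a$ equals $\mathsf t(\zeta_3)$ times an exponential, so its zeros in $\D$ are the simple zeros $z_j$. For a small uniform $\delta>0$, define
\[
\mathcal V=\{u\in L^1\cap L^\infty:\ \|u-U\|_\infty<\delta\text{ for some }U\in\M\},\qquad d(u)=\dist_{L^2}(u,\M).
\]

\begin{lemma}[Eigenvalues]\label{eig}
For $u\in\mathcal V$, $a(\cdot;u)$ has exactly $N$ zeros $z_1(u)>\dots>z_N(u)$ in $\D$. They are real and simple, and none lies on $\Gamma$. The matrices $Z_j=YX/\partial_za$ at $z=z_j(u)$ satisfy $\|Z_j\|_1+\|Z_j\|_\infty\le C$. If $U\in\M$ and $\|u-U\|_\infty<\delta$, then
\begin{equation}\label{zlip}
|z_j(u)-z_j(U)|\le C\|u-U\|_2 .
\end{equation}
\end{lemma}

\begin{lemma}[Separated solitons]\label{sep}
Fix $N$, and let $\bc$ range over a compact set of strictly increasing tuples. The following hold with constants depending on this set. We have $|x-y|\le C$ and $|U_{\bc,\by}(x)|\le C\sum_je^{-\gamma|x-y_j|}$. If $|y_i-y_j|\ge\ell$ for all $i\ne j$, then
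\[
\Big\|U_{\bc,\by}-\sum_j\phi_{c_j}(\cdot-y_j-s_j)\Big\|_2\le Ce^{-\gamma\ell},
\]
where the bounded shifts $s_j$ depend only on $\bc$ and on the order of the $y_j$.
\end{lemma}

\begin{lemma}[Decomposition]\label{dec}
Fix $N$. If $U_n\in\M$ and $|U_n|\le\delta$ outside a fixed bounded interval, then along a subsequence the parameters of $U_n$ converge to those of an element of $\M$.

Moreover, there is a uniform $d_0>0$ such that $d(u)$ is attained at some $U\in\M$ whenever $d(u)\le d_0$. If in addition $u\in L^1$, $\|u-U\|_\infty<\delta$ and all $z_j(u)\in I_1$, then $u-U\perp\mathcal T_U$.
\end{lemma}

We now define the Lyapunov functional on $\mathcal V$:
\begin{equation}\label{F}
F(u)=S(u)-\sum_j\sigma(z_j(u))-F_N,\qquad \sigma'(z)=-\frac{\zeta_3(z)-\zeta_2(z)}{3z^3}.
\end{equation}
The constant $F_N$ is chosen so that $F$ vanishes at one point of $\M$.

\begin{lemma}[Energy bounds]\label{energy}
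For $U\in\M$ we have $F(U)=0$, $F'(U)=0$ and $F''(U)=Q$. If $\e\in L^1$ and $\|\e\|_\infty<\delta$, then $F(U+\e)\le C\|\e\|_2^2$. If also $\e\perp\mathcal T_U$, then
\[
F(U+\e)\ge\gamma\|\e\|_2^2,\qquad\|F'(U+\e)\|_2\ge\gamma\|\e\|_2 .
\]
\end{lemma}

\begin{lemma}[Monotonicity]\label{mono}
Let $u_0\in L^1\cap BV$, and suppose $u(t)\in\mathcal V$ on a time interval. There $F(u(t))$ and $z_j(u(t))$ are locally Lipschitz, and almost everywhere
\[
\frac d{dt}F(u(t))\le-\gamma\,\mathcal S_t[1],\qquad\Big|\frac d{dt}z_j(u(t))\Big|\le C\,\mathcal S_t[1].
\]
\end{lemma}

\begin{lemma}[Approximation of trains]\label{approx}
There is a uniform $\gamma_0>0$ such that, in the setting of Theorem \ref{trains}(a), $d(R^0)\le C\mathsf e$ whenever $\mathsf e$ is below a uniform threshold.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
First let $u_0\in C_c^\infty$. For $t\le1$, \eqref{est} follows from Proposition \ref{apriori}(a) with $V=U_{\bc^0,\by^0+t\bc^0}$, which is uniformly bounded in $W^{1,\infty}$.

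As long as $d(u(t))\le d_0$, the solution is the sum of a uniformly bounded function and a function of $L^2$ norm at most $d_0$. So $|P[u]_x|\le C$. By Proposition \ref{apriori}(b), for $t\ge1$ every $U\in\M$ with $\|u(t)-U\|_2\le d_0$ satisfies $\|u(t)-U\|_\infty\le Cd_0^{1/2}$. We decrease $d_0$ so that this is less than $\delta$. Lemmas \ref{eig} and \ref{energy} then give
\[
F(u(1))\le C\alpha^2,\qquad|z_j(u(1))-z_j(U_{\bc^0,\by^0})|\le C\alpha .
\]
Let $t^*$ be the supremum of the times $t$ such that $d(u)\le d_0$ and all $z_j(u)\in I_1$ on $[1,t]$. For $1\le t<t^*$, Lemmas \ref{dec}, \ref{energy} and \ref{mono} give
\[
\gamma\,d(u(t))^2+\gamma\int_1^t\mathcal S_{t'}[1]\,dt'\le F(u(1))\le C\alpha^2,\qquad|z_j(u(t))-z_j(u(1))|\le C\alpha^2 .
\]
For $\alpha_0$ small these bounds strictly improve the conditions defining $t^*$. By continuity, $t^*=\infty$. Take $U_{\bc(t),\by(t)}$ to be a nearest point of $\M$. Then \eqref{zlip} gives the bound on the speeds.

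For general $u_0$, choose $u_0^n\in C_c^\infty$, bounded in $L^\infty$ and converging to $u_0$ in $L^2$. By \eqref{kru}, $u^n(t)\to u(t)$ in $\|\cdot\|_{\rm ul}$, and the sequence is bounded. Let $U_n$ be the profiles associated with $u^n(t)$. They are uniformly Lipschitz, and $u(t)\in L^2$. So for $\alpha_0$ small and $n$ large, $|U_n|\le\delta$ outside a fixed interval. Lemma \ref{dec} and Fatou's lemma give \eqref{est}. The $L^\infty$ bound follows from Proposition \ref{apriori}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trains}]
Part (a) follows from Lemma \ref{approx} and Theorem \ref{main}, applied with the range of speeds that corresponds to $I$.

In part (b) the constants depend on $\bc^0$. Put $\omega=\alpha+e^{-\gamma L}$ and $R_\bx=\sum_j\phi_{c_j^0}(\cdot-x_j)$. By Lemma \ref{sep}, $R^0$ is within $Ce^{-\gamma L}$ of some $U_{\bc^0,\by^0}$. So \eqref{est} holds with right side $C\omega$.

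Suppose $\|u(t)-R_\bx\|_2\le\varepsilon$, where $\varepsilon$ is small and $x_{j+1}-x_j\ge L$. By the decay bound in Lemma \ref{sep}, each $x_j$ is within $C$ of some $y_i(t)$. Hence the $y_i(t)$ are at least $L-C$ apart, and $u(t)$ is within $C_1\omega$ of some $R_{\bx'}$. Here $C_1\ge1$ is independent of $\varepsilon$. The $\phi_{c_j^0}$ are not translates of one another, so comparing $R_\bx$ with $R_{\bx'}$ gives $|\bx'-\bx|\le C(\varepsilon+\omega)$.

Now assume that at an integer time $n$ we have $\|u(n)-R_\bx\|_2\le C_1\omega$ and $x_{j+1}-x_j\ge L$. The function $R_{\bx+(t-n)\bc^0}$ solves \eqref{DP} up to an error $O(e^{-\gamma L})$ in $L^2$. By Proposition \ref{apriori}(a), the previous paragraph applies on $[n,n+1]$ with $\varepsilon=C\omega$. It gives the bound $C_1\omega$ there. At time $n+1$ the new gaps are at least $L+\min_j(c_{j+1}^0-c_j^0)-C\omega\ge L$. Induction on $n$ finishes the proof.
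\end{proof}

\begin{proof}[Proof of Corollary \ref{gas}]
Let $U^n\to U^0$ locally uniformly, and let $u^n$ have data $U^n+\e_0$. By Theorem \ref{main}, $|P[u^n]_x|\le C$, so the $u^n$ are bounded on strips uniformly in $n$. By \eqref{kru} they converge to an entropy solution, which is unique. The profiles in \eqref{est} are uniformly bounded and Lipschitz. The Arzel\`a--Ascoli theorem and Fatou's lemma give the claim.
\end{proof}

\begin{re}\label{sharp}
In Theorem \ref{main} one must have $A_0^2\ge\sqrt{1+c_+}-1$. Let $\phi=\phi_c(x-ct)$. Then $r=c/(c-\phi)$, and the profile equation gives $\max\phi=c-1-\sqrt{1+c}$. So $\max r=\sqrt{1+c}-1$.

Let $\e^n$ solve the linearization of \eqref{DP} at $\phi$ with data $f(x)\cos nx$, $f\in C_c^\infty$. The nonlocal term gains a derivative. So as $n\to\infty$, $\e^n$ approaches in $L^2$ the solution of $\e_t+(\phi\e)_x=0$ with the same data. That solution tends weakly to zero and conserves $\int\e^2/r$. Let $f$ be supported in a short interval far ahead of the wave, and let $t$ be the time at which the crest reaches it. Then $\|\e^n(t)\|_2^2/\|\e^n(0)\|_2^2$ is as close to $\max r$ as we wish, and $\e^n(t)$ is asymptotically orthogonal to the tangent plane. By Proposition \ref{apriori}(a), the solution with data $\phi_c+\lambda\e^n(0)$ equals $\phi+\lambda\e^n+O(\lambda^2)$ in $L^2$. Let $\lambda\to0$ in \eqref{est}, and then $n\to\infty$.
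\end{re}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{eig}]
\emph{Step 1: the contour.} For $U\in\M$ and $z\in\Gamma$, subtract the scalar $(\log|Y|)'-\gamma/2$ from the coefficient matrix. By \eqref{dom}, the resulting system has an exponential dichotomy with uniform constants. By the roughness theorem \cite{Cop}, \eqref{dom} persists under complex perturbations of the coefficient matrix that are small in $L^\infty$. The perturbed projection $\Pi$ is given by a Neumann series, so it is holomorphic in the perturbation.

Let $u\in\mathcal V$. Comparing growth rates at $\pm\infty$ shows that $\Pi$ has range $\C Y$ and kernel $\ker X$. Thus $a\ne0$ on $\Gamma$, and $\Pi=YX/a$. Along the segment from $U$ to $u$, the number of zeros in $\D$ stays equal to $N$.

\emph{Step 2: a zero-free region.} Add a complex matrix $K\in L^1$ to the coefficient of \eqref{rough}. We claim that the resulting Evans function satisfies
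\begin{equation}\label{free}
a\ne0\qquad\text{for }z\in\D,\quad|\im z|>C\|K\|_{\rm ul}.
\end{equation}
Let $\im z=-\beta<0$, and use the gauge \eqref{system} of $U$. Now $w$ and $|z|$ are bounded above and below. So the couplings in \eqref{cone} form a cycle through all six unknowns, with coefficients bounded below, and the sum of the sources is at least $\gamma\beta|Y|^2$. Hence $T=T(n+1,n)$ satisfies
\[
\min_{i\ne k}h_{ik}(TY)\ge\gamma\big(|h(Y)|+\beta|Y|^2\big)\qquad(Y\in\mathcal C).
\]
The perturbed propagator is $\tilde T=T+\Delta_1+\Delta_2$. The term $\Delta_1=O(\delta)$ is due to $u-U$, and $\Delta_2=O(\|K\|_{\rm ul})$. The matrices $T$ and $\Delta_1$ are entire in $z$ and real for real $z$. So their imaginary parts are $O(\beta)$ and $O(\delta\beta)$. Therefore
\[
|h(\tilde TY)-h(TY)|\le C\delta\big(|h(Y)|+\beta|Y|^2\big)+C\|K\|_{\rm ul}|Y|^2 .
\]
For $\delta$ small and $\beta>C\|K\|_{\rm ul}$, the matrix $\tilde T$ maps $\mathcal C\setminus\{0\}$ into the set where all $h_{ik}>0$. The Jost solution is a limit of multiples of propagated coordinate vectors, so it lies in this set at integer points. The same holds for $X^\flat$. In particular no component of $X$ or $Y$ vanishes there, and \eqref{pair} gives \eqref{free}.

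\emph{Step 3.} With $K=0$, \eqref{free} shows that the zeros are real. Let $z_j$ be a zero of order $k$, and use the perturbation $\lambda K$ with $\lambda\in\C$ small. Suppose $\int XKY\ne0$, which holds for some $K$. By \eqref{var}, the zero moves to leading order by the $k$-th roots of $-\lambda k!\int XKY/\partial_z^ka$. The phase of $\lambda$ is arbitrary. So \eqref{free} forces $k=1$ and
\[
\Big|\int\tr(Z_jK)\,dx\Big|\le C\|K\|_{\rm ul}\le C\min(\|K\|_1,\|K\|_\infty).
\]
Duality gives the bounds on $Z_j$, and hence $\|Z_j\|_2\le C$. Integrating $\dot z_j=-\int\tr(Z_j\dot A)$ along the segment from $U$ to $u$ gives \eqref{zlip}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
Regard $r$ as a smooth function on the cube $[0,1]^N$. It is bounded below there, by Proposition \ref{unif}(a) and continuity. It equals $1$ at the vertices, by \eqref{vertex}. So $|r-1|\le C\sum_je^{-\nu_j|y-y_j|}$, which gives the first two bounds.

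On an edge in direction $j$, the $\theta_i$ with $i\ne j$ are pure exponentials $e^{\lambda_iy}$. Apply their one-step maps first. These multiply $e^{\zeta y}$ by $\prod_{i\ne j}(\zeta-\lambda_i)/(\zeta+\lambda_i)$. Exactly $j-1$ of the $\lambda_i$ lie between $q_j$ and $p_j$. So $\theta_j$ becomes a combination of its two exponentials with coefficients of equal sign. Thus $r$ on this edge is a one-soliton with a bounded shift.

Now suppose the $y_i$ are $\ell$ apart. On the set of points nearest to $y_j$, $r$ differs from its value on such an edge by $O(e^{-\gamma\ell})$ in $L^1\cap L^\infty$. The edge depends only on the order of the $y_i$. Substituting in \eqref{profile} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dec}]
Here constants may depend on $N$ and on the fixed interval $[-x_0,x_0]$, but not on $n$. For $|x|\ge x_0$ and $z\in\D$, the system \eqref{rough} is an $O(\delta)$ perturbation of the constant one. So the directions of the Jost solutions at $\mp x_0$ are close to those of $Y_0$ and $X_0$. Normalize them by $Y_1(-x_0)=1$ and $X_3(x_0)=1$. They are then holomorphic in $\D$, with $|Y(0)|$ and $|X(0)|$ bounded above and below. Their product $\tilde a=XY$ is bounded on $\D$ and vanishes at the $z_j$. By \eqref{beta}, $|\tilde a|\ge\gamma|\im z|$. Hence $|\tilde a'(z_j)|\ge\gamma$. Cauchy's estimate for $\tilde a''$ then shows that the $z_j$ stay apart. So the speeds lie in a compact set of strictly increasing tuples.

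Next let $f(x)=e^{-\zeta_*(x-y_j)-p_jy_j}|Y(x,p_j)|$. By \eqref{glue}, $\varphi(y,p_j)=\pm e^{\nu_jy_j}\varphi(y,q_j)$. Since $\rho$ is bounded on the cube, $f(x)\le Ce^{-\gamma|x-y_j|}$. There is a point to the left of $y_j$, at bounded distance from it, that is far from all the $y_i$. By \eqref{vertex}, $f\ge\gamma$ there. On the other hand, $\zeta_2<\zeta_*<\zeta_3$ for $z\in I$. So the system with coefficient $A-\zeta_*$ has exponential dichotomies on both half-lines $|x|\ge x_0$. This gives $f(x)\le Ce^{-\gamma|x|}\sup f$. Thus $y_j$ is bounded, and the first assertion follows.

Let $d(u)\le d_0$. The elements of a minimizing sequence are uniformly Lipschitz, and they have $L^2$ norm at most $3d_0$ outside a fixed interval. For a uniformly small $d_0$ the first assertion applies, so a minimizer $U$ exists. Under the additional hypotheses, \eqref{zlip} places every $z_j(U)$ in the interior of $I$. Then $U$ is an interior minimum, and $u-U\perp\mathcal T_U$.
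\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
\emph{Step 1: derivatives of $F$.} We have $\sum_j\sigma(z_j)=\frac1{2\pi i}\oint_\Gamma\sigma\,a^{-1}\partial_za\,dz$. Vary $u$, integrate by parts in $z$, and use \eqref{var}. This gives
\begin{equation}\label{grad}
\begin{gathered}
F'(u)=\eta_\lambda(x,u(x))-3(4-\partial_x^2)^{-1}u,\\
\eta(x,\lambda)=\frac{\lambda^2}2+\frac1{2\pi i}\oint_\Gamma\tr\big[\Pi(x,z;u)A(z+z\lambda)\big]\sigma'(z)\,dz .
\end{gathered}
\end{equation}
From $\Pi'=[A,\Pi]$ and \eqref{dom} we obtain
\begin{equation}\label{dPi}
\dot\Pi(x)=\int_{-\infty}^xT(x,x')\big[(1-\Pi)\dot A\,\Pi\big](x')T(x',x)\,dx'+\int_x^\infty T(x,x')\big[\Pi\dot A(1-\Pi)\big](x')T(x',x)\,dx' .
\end{equation}
So $F''(u)$ is multiplication by $\eta_{\lambda\lambda}(x,u(x))$ plus an integral operator with kernel $O(e^{-\gamma|x-x'|})$. By Step 1 of the proof of Lemma \ref{eig}, $\Pi$ and the kernel in \eqref{dPi} are holomorphic in the coefficient matrix on a uniform $L^\infty$ ball, with the same bounds. Cauchy's estimates give
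\begin{equation}\label{lip}
\|\Pi(u)-\Pi(U)\|_\infty+\|F''(u)-F''(U)\|_{L^2\to L^2}\le C\|u-U\|_\infty .
\end{equation}

\emph{Step 2: $F''(U)=Q$.} Let $\e\in C_c^\infty$ and $\dot w=\e-\e_{xx}$. We compare the two forms as symmetric kernels acting on $\dot w$, for $x>x'$. Put
\[
g_i(x,x')=\frac{\psi(x,\zeta_i)\psi(x',-\zeta_i)}{3\zeta_i^2-1},\qquad k_{il}=g_l(x,x')g_i(x',x),\qquad\nu_{il}=\zeta_i-\zeta_l .
\]
In the gauge \eqref{system} the variation of the coefficient is $-z\dot w\,e_3e_1^T$. By \eqref{var} and \eqref{dPi}, the Hessian of $\log a$ has kernel $z^2(k_{32}+k_{31})$. So $F''(U)$ has kernel
\begin{equation}\label{hess}
\frac16e^{-(x-x')}-\frac1{12}e^{-2(x-x')}-\frac1{2\pi i}\oint_\Gamma\frac{\nu_{32}}{3z}(k_{32}+k_{31})\,dz .
\end{equation}
The first two terms come from $S$.

The kernel of $Q$ is $\frac1{2\pi}\int H(i\xi)\,d\xi$, where
\[
H(\nu)=\frac{\Phi(x,-\nu)\Phi(x',\nu)}{(1-\nu^2)(4-\nu^2)} .
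\]
This equals minus the sum of the residues of $H$ in $\rea\nu>0$. Since $\Phi(x,\nu)=e^{\nu x}$ for $\nu=\pm1,\pm2$, the poles at $1$ and $2$ give the first two terms of \eqref{hess}. The other poles are at $\nu_{32}(z_j)$, $\nu_{31}(z_j)$ and $\nu_{21}(z_j)$. By \eqref{alg},
\[
\frac{dz}z=-\frac{3\nu(3-\nu^2)\,d\nu}{(1-\nu^2)(4-\nu^2)},\qquad\text{so}\qquad H\,d\nu=\frac{\nu_{il}}{3z}k_{il}\,dz\quad\text{on }\nu=\nu_{il}(z).
\]
These poles therefore contribute
\[
-\frac1{2\pi i}\oint_\Gamma\frac{\nu_{32}k_{32}+\nu_{31}k_{31}+\nu_{21}k_{21}}{3z}\,dz .
\]
The function $g_1$ is holomorphic in $\D$, and $g_1+g_2+g_3$ is an entry of $T$, hence entire. So $k_{31}+k_{21}$ is holomorphic in $\D$, and we may replace $k_{21}$ by $-k_{31}$. Since $\nu_{31}-\nu_{21}=\nu_{32}$, we recover \eqref{hess}.

\emph{Step 3.} Translation of $U$ is a variation within $\M$, and $F''(U)$ annihilates $\mathcal T_U$. So the function $F'(U)$ is invariant under translation, that is, constant. As $|x|\to\infty$, $\Pi$ tends to $Y_0X_0$, which is holomorphic in $\D$. By \eqref{grad}, the constant is zero. The parameter set of $\M$ is connected, so $F=0$ on $\M$. The three inequalities follow from Taylor's formula for $F(U+\e)$ and for $\int F'(U+\e)\e$, together with \eqref{lip} and Proposition \ref{pos}, once $\delta$ is small.
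\end{proof}

\begin{proof}[Proof of Lemma \ref{mono}]
Put $s=z(1+u)$, $A=A(s)$ and $\varpi=z^2(P[u]+\frac32)$, so that $\varpi_{xx}=\varpi-\frac32s^2$. Define
\[
B_0=\begin{pmatrix}1&0&-1\\\varpi_x&0&0\\\varpi&-\varpi_x&0\end{pmatrix},\qquad
B_1=\int_0^s\lambda A'(\lambda)\,d\lambda=\begin{pmatrix}\frac12s^2&0&0\\-s^3&-s^2&0\\-\frac34s^4&-s^3&\frac12s^2\end{pmatrix}.
\]
Multiplying out the matrices gives
\[
[A,B_1]=\begin{pmatrix}-s^3&-\frac32s^2&0\\0&0&\frac32s^2\\-s^3&-\frac32s^2&s^3\end{pmatrix},\qquad[A,B_0]=[A,B_1]+A'(s)\varpi_x+\partial_xB_0 .
\]
The entropy $\lambda\mapsto A(z+z\lambda)$ has flux $z^{-1}B_1-A$. Hence $B=A+z^{-1}(B_0-B_1)$ satisfies
\[
A_t-B_x+[A,B]=\mu_A ,
\]
where $\mu_A$ is the matrix of the measures $\mu_\eta$ for the entries $\eta$ of $A(z+z\lambda)$. So the Lax equation fails exactly by the entropy production.

The map $t\mapsto A-A(z)$ is locally Lipschitz in $L^1$, so $a$, $F$ and the $z_j$ are locally Lipschitz in $t$. Moreover $a(t+h)-a(t)=\int X(A(t+h)-A(t))Y\,dx+O(h^2)$. Here $YX$ is bounded and continuous in $(t,x)$, and $A_t$ is a finite measure on strips. So $a_t=\int XA_tY$ as distributions in $t$. We have $X(B_x-[A,B])Y=(XBY)_x$, and $XBY$ has equal limits at $\pm\infty$. By \eqref{shock},
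\[
a_t=-\mathcal S_t\big[X\,\partial_\lambda^2A(z+z\lambda)\,Y\big].
\]
Evaluating at $z_j$ and using $\|Z_j\|_\infty\le C$ gives the bound on $\dot z_j$. Integrating over $\Gamma$ and adding $dS/dt$ gives
\[
\frac d{dt}F(u(t))=-\mathcal S_t[\eta_{\lambda\lambda}],
\]
with $\eta$ as in \eqref{grad} for $u=u(t)$.

It remains to prove that $\eta$ is strictly convex on the relevant range. Test $F''(U)$ with $L^2$-normalized bumps that concentrate at a point $x$. They are asymptotically orthogonal to $\mathcal T_U$, and the integral part of $F''(U)$ vanishes on them in the limit. By Proposition \ref{pos}, $\eta_{\lambda\lambda}(x,U(x))\ge\gamma$ when $u=U$. By \eqref{lip}, if $\|u-U\|_\infty<\delta$ with $\delta$ small, then $\eta_{\lambda\lambda}(x,\lambda)\ge\gamma/2$ for $|\lambda-U(x)|\le\delta$. This range contains $[u_+,u_-]$ at every shock.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
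Let $R$ be a train with speeds in $[c_-,c_+]$, centres $x_j$, and large gaps $\ell_j=x_{j+1}-x_j$. Such trains are uniformly Lipschitz. Steps 1 and 2 assume $R\in\mathcal V$.

\emph{Step 1: if $\min\ell_j$ exceeds a uniform constant, then all $z_j(R)\in I_1$.} Otherwise there are trains, possibly with varying $N$, whose gaps tend to infinity and which have an eigenvalue in $J\setminus I_1$. At this eigenvalue $Z=YX$ is a bounded solution of $Z'=[A,Z]$, of rank one and trace zero. Normalize $\sup|Z|=1$, translate so that $|Z(0)|\ge\frac12$, and pass to the limit. We obtain such a solution for the potential $0$ or a single soliton, at some $z\in J\setminus I_0$.

Expand it as $Z=\sum n_{il}Y(x,\zeta_i)X(x,\zeta_l)$. Since $z$ is not the eigenvalue of the soliton, the projections $\Pi_{\zeta_i}$ are bounded, and the $(i,l)$ term has exact order $e^{(\zeta_i-\zeta_l)x}$ at both ends. Boundedness forces $n_{il}=0$ for $i\ne l$. A diagonal matrix of rank one has nonzero trace, which is a contradiction.

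\emph{Step 2: $\|F'(R)\|_2^2\le C\sum_je^{-\gamma_0\ell_j}$.} Let $z\in\Gamma$. By \eqref{dom}, $T(x,x-\ell)$ equals a rank-one matrix with the range of $\Pi(x)$, up to a relative error $Ce^{-\gamma\ell}$. Likewise $T(x+\ell,x)$ equals a rank-one matrix with the kernel of $\Pi(x)$, up to the same relative error. A bounded projection depends in a Lipschitz way on its range and kernel. With Gronwall's lemma, this shows that any two potentials $u,\tilde u$ satisfying \eqref{dom} obey
\[
|\Pi(x;u)-\Pi(x;\tilde u)|\le Ce^{-\gamma\ell}+Ce^{C\ell}\|u-\tilde u\|_{L^\infty(x-\ell,x+\ell)} .
\]
Let $\phi$ be the soliton of $R$ nearest to $x$, and let $D(x)$ be the distance from $x$ to the second nearest centre. Then $|R-\phi|\le Ce^{-\gamma D(x)}$ within distance $D(x)/2$ of $x$. Take $\ell$ to be a small multiple of $D(x)$. We have $F'(\phi)=0$ by Lemma \ref{energy} with $N=1$. So \eqref{grad} gives $|F'(R)(x)|\le Ce^{-\gamma_0D(x)}$. Finally $D(x)=\max(|x-x_j|,|x-x_{j+1}|)$ for some $j$, and integration in $x$ proves the claim.

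\emph{Step 3.} By continuity we may assume that the $c_j^0$ are distinct. For $s\ge1$ let $R_s=\sum_j\phi_{c_j^0}(\cdot-sx_j^0)$. By Lemma \ref{sep}, $d(R_s)\to0$ as $s\to\infty$. Suppose $d(R_s)\le d_0$, and let $U$ be a nearest point. Both functions are uniformly Lipschitz, so $\|R_s-U\|_\infty<\delta$ if $d_0$ is small. By Step 1 and Lemma \ref{dec}, $R_s-U\perp\mathcal T_U$. By Lemma \ref{energy} and Step 2,
\[
d(R_s)\le C\|F'(R_s)\|_2\le C\mathsf e .
\]
If $C\mathsf e<d_0$, continuity in $s$ carries this bound down to $s=1$.
\end{proof}

\end{document}
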